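\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{n^{\Oh(1)}}
\newcommand{\LDC}{\textsc{Long Dirac Cycle}}
\newcommand{\LC}{\textsc{Longest Cycle}}
\newcommand{\LST}{\textsc{Long $(s,t)$-Cycle}}
\newcommand{\boxedtext}[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\title{Long Dirac Cycles with Many Exceptional Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $2$-connected graph on $n$ vertices and let $B$ be a set of exceptional vertices. Fomin, Golovach, Sagunov and Simonov showed that one can decide in time $2^{\Oh(k+|B|)}\cdot\poly$ whether $G$ has a cycle of length at least $\min\{2\delta(G-B),n-|B|\}+k$. Their theorem raises two questions.
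\begin{itemize}
\item[(A)] For which sizes of $B$ is the problem fixed-parameter tractable in $k$ alone?
\item[(B)] Does it need a worse dependence on $k$ than finding a cycle of length at least $k$?
\end{itemize}
We give a deterministic algorithm with running time $2^{\Oh(k)}\cdot\poly$ for all instances with $|B|<\delta(G-B)$. This range is exact: for $|B|=\delta(G-B)$ the problem is NP-complete for every fixed $k\ge1$. On $3$-connected graphs the same running time holds for every $B$. In both cases the algorithm is a subexponential-time reduction to finding cycles of length at least $\Oh(k)$. Combined with a recent algorithm for that problem, it yields randomized running time $2^{o(k)}\cdot\poly$ in these cases, and $2^{o(k+|B|)}\cdot\poly$ on all $2$-connected instances.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a $2$-connected graph, a lower bound on the degrees forces a cycle twice as long.

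\begin{theorem}[Dirac \cite{Dirac}]\label{thm:dirac}
A $2$-connected graph $G$ on $n$ vertices has a cycle of length at least $\min\{2\delta(G),n\}$.
\end{theorem}

Fomin, Golovach, Sagunov and Simonov \cite{FGSS} observed that any set $B\subsetneq V(G)$ may be ignored when the degrees are computed: a cycle of length at least $\min\{2\delta(G-B),n-|B|\}$ still exists and can be found in polynomial time. They then studied how hard it is to exceed this bound.

\boxedtext{\LDC\\[2pt]
\emph{Input:} An $n$-vertex graph $G$, a set $B\subsetneq V(G)$ and an integer $k\ge 0$.\\
\emph{Task:} Find a cycle of length at least $\min\{2\delta(G-B),n-|B|\}+k$, or report that there is none.}

\begin{theorem}[{\cite[Theorem~3]{FGSS}}]\label{thm:old}
On $2$-connected graphs, \LDC\ can be solved in time $2^{\Oh(k+|B|)}\cdot\poly$.
\end{theorem}

Even for $k=1$, this running time is polynomial only if $|B|=\Oh(\log n)$. Some restriction on $B$ is necessary, as a reduction in \cite{FGSS} shows, but that reduction uses a set $B$ as large as $\delta(G-B)$.

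\boxedtext{\textbf{Question 1:} How large may $B$ be if the exponent is to depend on $k$ only?}

The running time in Theorem~\ref{thm:old} is optimal under the Exponential Time Hypothesis. Recent manuscripts, however, report that this hypothesis is false. Building on them, Ajaykrishnan, Lokshtanov, Saurabh and Xue \cite{ALSX} gave a randomized $2^{o(k)}\cdot\poly$-time algorithm for \LC, the problem of finding a cycle of length at least $k$. The proof of Theorem~\ref{thm:old} uses color coding and random separation in several places, so it does not profit from this algorithm directly.

\boxedtext{\textbf{Question 2:} Is \LDC\ as easy as \LC?}

Our main result answers Question~1 exactly, and it answers Question~2 up to a subexponential factor and a linear change of the parameter. An \emph{oracle query of length $q$} asks for a cycle of length at least $q$ in a given graph.

\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
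Consider the instances of \LDC\ in which
\begin{enumerate}[label=(\alph*)]
\item $G$ is $2$-connected and $G[B]$ has no path on $\delta(G-B)$ vertices, which holds in particular if $|B|<\delta(G-B)$; or
\item $G$ is $3$-connected and $B$ is arbitrary.
\end{enumerate}
They can be solved deterministically in time $2^{\Oh(k)}\cdot\poly$. Moreover, for every $\varepsilon>0$ there is a constant $c$ such that they can be solved deterministically in time $2^{\varepsilon k}\cdot\poly$ with oracle queries of length at most $ck$.
\end{theorem}

The first statement implies Theorem~\ref{thm:old}: if $|B|\ge\delta(G-B)$, the required length is at most $2|B|+k$, and an algorithm for \LC\ suffices. Our proof does not use Theorem~\ref{thm:old}.

The range in (a) cannot be extended by a single vertex unless $\mathsf{P}=\mathsf{NP}$. For every fixed $k\ge1$, the problem is NP-complete on $2$-connected graphs with $|B|=\delta(G-B)$ (Theorem~\ref{thm:hard}). In (b), any induced subgraph of $G$ may serve as $G-B$, however small it is compared with $G$.

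The reduction also improves the dependence on $k$, even for $B=\emptyset$. The next statement relies on the algorithm of \cite{ALSX}, and hence on the tensor contraction bound assumed there (see Proposition~\ref{prop:subexp}). Nothing else in this paper depends on that algorithm.

\begin{corollary}\label{cor:subexp}
Under the assumption of Proposition~\ref{prop:subexp}, the instances in Theorem~\ref{thm:main} can be solved by a randomized algorithm in time
\[
2^{\Oh(k\log\log k/(\log k)^{1/8})}\cdot\poly .
\]
With $k+|B|$ in place of $k$, this bound holds for all $2$-connected instances.
\end{corollary}

The problem \textsc{Long Dirac Path} of \cite{FGSS} asks for a path of length at least $\min\{2\delta(G-B),n-|B|-1\}+k$. Adding a universal vertex turns it into \LDC\ with the same $B$ and $k$, and raises both the connectivity and $\delta(G-B)$ by one. This gives the following.

\begin{corollary}\label{cor:path}
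The bounds of Theorem~\ref{thm:main} hold for \textsc{Long Dirac Path} if $G$ is connected and $|B|\le\delta(G-B)$, and also if $G$ is $2$-connected and $B$ is arbitrary.
\end{corollary}

\medskip\noindent\textbf{Related work.}
Jansen, Kozma and Nederlof \cite{JKN} gave single-exponential algorithms for Hamiltonicity close to Dirac's condition, and Theorem~\ref{thm:old} generalizes them. Long cycles above the degeneracy were treated by Fomin, Golovach, Lokshtanov, Panolan, Saurabh and Zehavi \cite{degeneracy}. Long cycles above the maximum average degree were treated by the authors of Theorem~\ref{thm:old} in \cite{mad}. From these two papers we take the idea of describing a long cycle by a few paths that leave a dense subgraph, which is an almost complete graph in \cite{degeneracy} and may also be almost complete bipartite in \cite{mad}. Neither paper covers the guarantee of \LDC, which may come from two dense subgraphs separated by two vertices. It is this configuration that creates the threshold on $|B|$.

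For $B=\emptyset$, the paper \cite{approx} transfers approximation algorithms for \LC\ to cycles above Dirac's bound, and it also works with separators of size two. It points out that its black box cannot be directed through two prescribed vertices. We meet the same obstacle for exact algorithms and remove it in Section~\ref{sec:st}.

\section{Overview of the proof}\label{sec:overview}

Write $H=G-B$ and $d=\delta(H)$, and let $\ell$ be the required length. If $d=\Oh(k)$, one oracle query solves the problem, so let $d$ be much larger than $k$.

Our basic object is a \emph{core}: a vertex set $W$ of size $\ell-\Oh(k)$ that resembles a clique, a balanced biclique, or two cliques. A cycle of length at least $\ell$ exists exactly when $\Oh(k)$ paths with ends in $W$ supply the missing length. These paths may be very long and may run through any part of $B$. To find them, we hash $W$ into $\Oh(k)$ classes, identify the vertices of each class, and query the oracle in the resulting graph (Section~\ref{sec:core}). The size of $B$ plays no role here.

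Suppose first that no two vertices of $G$ separate two vertices of $H$, as is the case when $G$ is $3$-connected. We enlarge a cycle of $G$ by local steps (Section~\ref{sec:enlarge}). When no step applies, a core appears and the problem is solved (Section~\ref{sec:insep}).

Otherwise, we consider the minimal parts of $G$ that contain a vertex of $H$ and are cut off by two vertices. Using cores again, we compute a longest path through each such part, and we replace the part by one \emph{heavy} vertex of weight at least $d-1$. The main structural step, Lemma~\ref{lem:two}, says that a sufficiently long cycle can be rerouted through two heavy vertices. Each rerouting trades a path of $G[B]$ for a heavy vertex. This is the only place where the hypothesis on $B$ is used, and it explains the threshold.

What remains is an instance of \LST, the problem of finding a cycle of length at least $k$ through two given vertices. It was solved in time $2^{\Oh(k)}\cdot\poly$ in \cite[Theorem~4]{FGSS}. We need a stronger statement, which may be of independent interest.

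\begin{theorem}\label{thm:st}
\LST\ can be solved in polynomial time with oracle queries of length at most $73k$.
\end{theorem}

\section{Preliminaries and classical theorems}\label{sec:prelim}

\noindent\textbf{Graph notation.}
Graphs are finite, simple and undirected. For a vertex set $X$, we write $N(X)$ for the set of its neighbors outside $X$, and $N[X]=X\cup N(X)$. The length $|P|$ of a path or cycle $P$ is its number of edges. For a path $P$, we denote by $P[x,y]$ its subpath from $x$ to $y$ and by $P^\circ$ its set of inner vertices. A \emph{linear forest} is a disjoint union of paths. An \emph{end-block} of a connected graph is a block that contains at most one cut-vertex.

For vertex sets $A$ and $Z$, an \emph{$(A,Z)$-path} meets $A$ exactly in its first vertex and $Z$ exactly in its last vertex. It may consist of a single vertex. We say that $A$ and $Z$ are \emph{joined by $q$ disjoint paths} if there are $q$ vertex-disjoint $(A,Z)$-paths, and we use the same words for subgraphs.

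\medskip\noindent\textbf{Classical results.}
By Menger's theorem, in polynomial time we find either $q$ disjoint $(A,Z)$-paths or fewer than $q$ vertices meeting all $(A,Z)$-paths. In a $2$-connected graph, any two sets of size at least two are therefore joined by two disjoint paths. The augmenting path proof also gives the following \emph{fan property} of $2$-connected graphs. Suppose that $|Z|\ge2$, $z\notin Z$, and some $(\{z\},Z)$-path ends in $a$. Then some path through $z$ has no inner vertex in $Z$ and has two distinct ends in $Z$, one of which is $a$.

\begin{proposition}[Egawa, Glas and Locke \cite{EGL}]\label{prop:egl}
Let $u,v$ be distinct vertices of a $2$-connected graph on at least four vertices. If all vertices except $u$, $v$ and possibly one more have degree at least $q$, then there is a $(u,v)$-path of length at least $q$.
\end{proposition}

Theorem~\ref{thm:dirac} and Proposition~\ref{prop:egl} have proofs that run in polynomial time; see \cite[Sections~2 and~3]{FGSS}. Applying Proposition~\ref{prop:egl} to an end-block of a component gives the following.

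\begin{proposition}\label{prop:block}
In a graph of minimum degree at least $q\ge3$, one can find a subgraph $Y$ on at least four vertices and, for any two vertices of $Y$, a path of length at least $q$ between them in $Y$. This takes polynomial time.
\end{proposition}

\noindent\textbf{Parameterized algorithms.}
We use three results as black boxes.

\begin{proposition}[\cite{FLPSZ}]\label{prop:det}
A cycle of length at least $q$, if there is one, can be found deterministically in time $2^{\Oh(q)}\cdot\poly$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~1.2]{ALSX}}]\label{prop:subexp}
Assume the Boolean tensor contraction bound of \cite[Lemma~3.4]{ALSX}, which is derived there from a recent manuscript. Then for $q\ge64$ there is a randomized algorithm with running time $2^{\Oh(q\log\log q/(\log q)^{1/4})}\cdot\poly$ that returns a cycle of length at least $q$ with probability at least $2/3$ if there is one. It never returns an invalid cycle.
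\end{proposition}

\begin{proposition}[Gutin, Reidl, Wahlstr\"om and Zehavi \cite{GRWZ}]\label{prop:hash}
Fix an integer $\alpha\ge2$ and let $\tau(\alpha)=(1-1/\alpha)^{\alpha-1}e$. In time $\tau(\alpha)^{p+o(p)}\cdot\poly$ one can list functions from an $n$-element set to $\{1,\dots,\alpha p\}$ such that every subset of size at most $p$ is mapped injectively by one of them.
\end{proposition}

Note that $\tau(\alpha)\to1$ as $\alpha\to\infty$.

\section{Long $(s,t)$-Cycle}\label{sec:st}

In this section we prove Theorem~\ref{thm:st}. The natural attempt is to subdivide an edge at $s$ and an edge at $t$ many times and to ask for a long cycle. This fails because the graph may have very long cycles that avoid $s$ or $t$. We decompose the graph until every such cycle can be converted into a solution. For a single path no decomposition is needed.

\begin{lemma}\label{lem:path}
Given distinct vertices $a,b$ of a graph and $j\ge1$, one oracle query of length $2j+1$ suffices to find an $(a,b)$-path of length at least $j$ or to conclude that there is none.
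\end{lemma}

\begin{proof}
We may assume that $a$ and $b$ lie in the same component. Add a new $(a,b)$-path $R$ of length $j+1$, and query the block containing $R$. An $(a,b)$-path of length at least $j$ closes with $R$ a cycle of length at least $2j+1$ in this block. Conversely, consider such a cycle. If it contains $R$, the rest of it is the required path. Otherwise it is joined to $\{a,b\}$ by two disjoint paths, which avoid $R^\circ$. We connect them by the longer arc of the cycle.
\end{proof}

The next lemma is in the spirit of the theorem of Bondy and Locke \cite{BL} on paths and cycles in $3$-connected graphs.

\begin{lemma}\label{lem:rails}
Let $A$ and $Z$ be disjoint vertex sets joined by three disjoint paths, and let $M$ be an $(A,Z)$-path. In polynomial time one can find two disjoint $(A,Z)$-paths of total length at least $|M|/11$.
\end{lemma}

\begin{proof}
By a minimum cost flow, choose three disjoint $(A,Z)$-paths $Q_1,Q_2,Q_3$, called \emph{rails}, with the fewest edges outside $M$. The path $M$ meets a rail, as otherwise it could replace one. Suppose that the end of $M$ in $A$ is not on a rail. Follow $M$ to its first vertex on a rail, and let that rail start with this part of $M$. The old first edge of the rail is not in $M$, so this saves an edge. By symmetry, both ends of $M$ lie on rails. Hence the edges of $M$ outside the rails form \emph{rungs}: subpaths of $M$ with both ends and no inner vertex on rails.

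No rung has both ends on one rail. Also, no two rungs \emph{cross}, where an $(x,y)$-rung and an $(x',y')$-rung cross if $x$ strictly precedes $x'$ on a rail $Q_i$ and $y'$ strictly precedes $y$ on another rail $Q_j$. Indeed, in the first case the rung could replace the part of the rail between its ends. In the second case the two rungs could replace $Q_i[x,x']$ and $Q_j[y',y]$. The discarded parts form a cycle with the rungs, so they contain an edge outside $M$, contrary to the choice of the rails.

We divide the edges of $M$ into at most eleven classes. The edges on each rail form a class. Each of the at most two rungs that meet $A\cup Z$ forms a class. We number the other rungs along $M$ and divide them into six classes, according to the pair of rails they connect and the parity of their number.

It suffices to show that every class is contained in two disjoint $(A,Z)$-paths. This is clear for the first three classes. A rung that meets $A\cup Z$ extends along one of its two rails to an $(A,Z)$-path, and this path avoids the third rail. The rungs of one of the last six classes are pairwise disjoint and appear in the same order on both of their rails. Start in $A$ on one of these rails and change the rail at every rung of the class. This gives an $(A,Z)$-path that avoids the third rail.
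\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
We try all pairs of distinct edges $e$ at $s$ and $f$ at $t$. We may pass to the block containing both, so let $G$ be $2$-connected. We identify cycles with their edge sets. A \emph{solution} is a cycle $C$ containing $e$ and $f$, and its \emph{value} is $\min\{|C|,k\}$.

For $F\subseteq E(G)\setminus\{e,f\}$, let $\partial F$ be the set of vertices incident with an edge in $F$ and an edge outside $F$. Call $F$ \emph{thin} if $|\partial F|\le4$. A family $\mathcal R$ of subsets of $F$ \emph{represents} $F$ if, for every solution $C$, there is $R\in\mathcal R$ such that $(C\setminus F)\cup R$ is a solution of at least the same value. The set $E(G)\setminus\{e,f\}$ is thin, and a family representing it solves the problem.

A family representing a thin set $F$ can be reduced to constant size. Only linear forests $R$ with all ends in $\partial F$ are useful. Whether $(C\setminus F)\cup R$ is a cycle depends only on the degrees in $R$ of the vertices of $\partial F$ and on how $R$ pairs up its ends. We keep one largest member for each such pattern.

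A \emph{split} of $F$ is a partition into two nonempty thin sets $F_1,F_2$. If $\mathcal R_i$ represents $F_i$ for $i=1,2$, then the unions $R_1\cup R_2$ with $R_i\in\mathcal R_i$ represent $F$, as we see by replacing first in $F_1$ and then in $F_2$. It therefore suffices to find, for a given thin set $F$, either a split or a representing family. The resulting recursion has fewer than $2|E(G)|$ nodes.

A single edge is represented by $\{\emptyset,F\}$. If $|F|\ge2$ and $|\partial F|\le3$, we split off one edge of $F$ incident with $\partial F$. So let $\partial F$ consist of four \emph{terminals}, and let $J$ be the graph formed by the edges of $F$. A \emph{linkage} is a pair of disjoint paths in $J$ whose ends are the four terminals. For a partition of the terminals into pairs $S$ and $T$, it is an \emph{$(S,T)$-linkage} if each of its paths has one end in $S$ and one in $T$.

\begin{claim}\label{cl:menger}
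In each of the following situations we find the required paths in $J$ or a split of $F$.
\begin{enumerate}[label=(\roman*)]
\item Given a linkage $P_1,P_2$, we require three disjoint paths joining $P_1$ and $P_2$.
\item Given a path $P_1$ in $J$ between two terminals, we require two disjoint paths joining $P_1$ and the set of the other two terminals.
\end{enumerate}
\end{claim}

\begin{proof}
If the paths do not exist, we find a separating set $U$, with $|U|\le2$ in (i) and $|U|\le1$ in (ii). Let $F_1$ consist of the edges of $P_1$ and of all edges of $J$ with an end in a component of $J-U$ that meets $P_1$. Let $F_2=F\setminus F_1$. Then $\partial F_1$ is contained in the union of $U$ and the ends of $P_1$, and $\partial F_2$ is contained in the union of $U$ and the other two terminals. In (i), $F_2$ contains the edges of $P_2$. In (ii), one of the other two terminals is not in $U$, and $F_2$ contains its edges in $J$. Hence $F_1,F_2$ is a split.
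\end{proof}

We stop as soon as a split is found, so we may assume that these paths exist whenever we ask for them.

\begin{claim}\label{cl:convert}
From a path $P$ in $J$ of length at least $36k$ between two terminals we can construct, for any partition $S,T$, an $(S,T)$-linkage of total length at least $k$.
\end{claim}

\begin{proof}
Let $a,b$ be the ends of $P$. By Claim~\ref{cl:menger}(ii), there are disjoint paths from the other two terminals to vertices $p$ and $q$ of $P$, say with $p$ closer to $a$. Together with $P[a,p]$ and $P[q,b]$, they form a linkage $P_1,P_2$, and $M=P[p,q]$ is a $(V(P_1),V(P_2))$-path. If $|M|\le33k$, this linkage has length at least $3k$. Otherwise, Claim~\ref{cl:menger}(i) and Lemma~\ref{lem:rails} give two disjoint $(V(P_1),V(P_2))$-paths of total length at least $3k$. They extend along $P_1$ and $P_2$ to a linkage.

In both cases we have a linkage $R_1,R_2$ of length at least $3k$. If it is not an $(S,T)$-linkage, then $R_1$, say, has its ends in $S$ and $R_2$ has its ends in $T$. Take three disjoint paths joining $R_1$ and $R_2$. Any two of them extend along $R_1$ and $R_2$ to an $(S,T)$-linkage, which omits from each $R_i$ only the part between their two ends. Every edge of $R_1\cup R_2$ lies in one of these three linkages, so one of them has length at least $k$.
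\end{proof}

For $1\le j\le k$ we can now find an $(S,T)$-linkage of length at least $j$, if there is one. Add to $J$ a new path of length $36k$ between the two vertices of $S$, and another between the two vertices of $T$. Ask for a cycle of length at least $72k+j$. If the linkage exists, so does the cycle. Consider the cycle returned.
\begin{itemize}
\item If it contains both new paths, the rest of it is the required linkage.
\item If it contains exactly one of them, we apply Claim~\ref{cl:convert} to the rest.
\item If it lies in $J$, we join it to the ends of $e$ by two disjoint paths in $G$. Each of them contains a terminal and runs in $J$ after its last terminal. With the longer arc of the cycle, these final parts give a path to which Claim~\ref{cl:convert} applies.
\end{itemize}

Finally, call a path or linkage \emph{optimal} if it is a longest one of its kind or has length at least $k$. Let $\mathcal R$ consist of the following sets, where they exist:
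\begin{itemize}
\item the empty set;
\item for any two terminals and any subset of the other two, an optimal path in $J$ between the former that avoids the latter, found by Lemma~\ref{lem:path};
\item for each partition $S,T$, an optimal $(S,T)$-linkage.
\end{itemize}
For a solution $C$, the set $C\cap F$ consists of at most two paths. A single path can be replaced by any path in $J$ with the same ends that avoids the terminals inside $C\setminus F$. If there are two paths, then $C\setminus F$ also consists of two paths, with end sets $S$ and $T$, say. Then $C\cap F$ is an $(S,T)$-linkage and can be replaced by any other. Thus $\mathcal R$ represents $F$.
\end{proof}

\section{Cycles around a core}\label{sec:core}

In this section $G$ is an arbitrary graph and $r$ is a positive integer.

\begin{definition}[\textbf{Core}]
A \emph{core} is a set $W\subseteq V(G)$ with one of three shapes, which determines its \emph{parts} and its \emph{core pairs}.
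\begin{itemize}
\item \emph{Clique:} $W$ is the only part, and any two vertices of $W$ form a core pair.
\item \emph{Biclique:} there are two parts $W_1,W_2$ of equal size, and the core pairs are those with one vertex in each part.
\item \emph{Double clique:} there are two parts $W_1,W_2$ with no edge of $G$ between them, and the core pairs are those inside a part.
\end{itemize}
Core pairs need not be edges of $G$. Adding all of them gives the graph $G^+$. Vertices not in $W$ are \emph{outer}. The core is \emph{dense} if every vertex lies in at most $m/4$ core pairs that are not edges of $G$, where $m$ is the size of a smallest part. A double clique is \emph{linked} if every cycle of $G^+$ that contains $W_2$ and at least three outer vertices is joined to $W_1$ by three disjoint paths in $G^+$. Cliques and bicliques are always considered linked.
\end{definition}

\begin{definition}[\textbf{Ear system}]
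An \emph{ear} is a path of $G$ with distinct ends in $W$ and no inner vertex in $W$, other than a single edge that is a core pair. An \emph{ear system} $\Phi$ is a set of edge-disjoint ears whose union is a linear forest. The components of this forest are the \emph{strands} of $\Phi$. An ear or strand is \emph{crossing} if its ends lie in different parts. Let $o(\Phi)$ be the number of outer vertices of $\Phi$. The \emph{gain} of $\Phi$ is defined as follows.
\begin{itemize}
\item For a clique, it is $o(\Phi)$.
\item For a biclique, it is $o(\Phi)-|\Delta(\Phi)|$. Here $\Delta(\Phi)$ is the number of ears with both ends in $W_1$ minus the number of ears with both ends in $W_2$.
\item For a double clique, it is $o(\Phi)$ if the number of crossing strands is even and positive, and $-\infty$ otherwise.
\end{itemize}
An \emph{$r$-system} is an ear system with at most $2r$ ears and gain at least $r$.
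\end{definition}

An $r$-system contains at most $4r$ vertices of $W$. We first turn such a system into a cycle. The second half of the proof is the exchange behind the Bondy--Chv\'atal closure \cite{BC}.

\begin{lemma}\label{lem:route}
Let every part of $W$ have at least $16r$ vertices. From an $r$-system $\Phi$ one can construct in polynomial time a cycle of $G^+$ of length at least $|W|+r$. For a double clique, this cycle contains $W$. If the core is dense, the cycle can be taken in $G$.
\end{lemma}

\begin{proof}
For a clique, join the strands and the unused vertices of $W$ cyclically by core pairs. For a double clique, join the crossing strands cyclically, traversing them in alternating directions. Then insert the other strands and the unused vertices of $W$ at a core pair of the appropriate part.

For a biclique, join the strands into one path by core pairs, inserting a new vertex of $W$ wherever two ends to be joined lie in the same part. If necessary, append one more vertex so that the path has its ends in different parts. This path has at most $6r$ vertices in $W$, and it has $\Delta(\Phi)$ more vertices in $W_1$ than in $W_2$. Close it by a path that alternates between the parts and misses only $|\Delta(\Phi)|$ vertices of $W$. In all three cases, the length of the cycle is $|W|$ plus the gain, and all its edges outside $\Phi$ are core pairs.

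Let the core be dense. Orient the cycle, and suppose that $y$ follows $x$ but $xy\notin E(G)$. Consider the vertices $u\ne x$ of the cycle that lie in the part of $y$ and not in $\Phi$. There are at least $m-6r-1>m/2$ of them. For each of them, with $v$ the successor of $u$, all of $uv$, $xu$ and $yv$ are core pairs. At most $m/4$ choices have $xu\notin E(G)$, and at most $m/4$ have $yv\notin E(G)$. For one of the remaining choices, replace $xy$ and $uv$ by $xu$ and $yv$. The new cycle has the same vertices, still contains $\Phi$, and has fewer non-edges of $G$. We repeat this until no non-edge is left.
\end{proof}

A \emph{quotient} $G^*$ is obtained from $G^+$ by partitioning each part into nonempty classes, identifying the vertices of each class, and deleting loops and parallel edges. For a biclique we require the same number of classes in both parts. The classes form a core $W^*$ of $G^*$ of the same shape, and all its core pairs are edges. The graph $G^+$ is itself a quotient.

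\begin{lemma}\label{lem:extract}
Let $G$ be $2$-connected, let $W$ be a linked core, and let $G^*$ be a quotient in which every part has at least $16r$ vertices. From a cycle $C^*$ of $G^*$ of length at least $|W^*|+r$ one can construct in polynomial time an $r$-system in $G$.
\end{lemma}

\begin{proof}
We \emph{lift} the edges of $C^*$ that are not core pairs by choosing a preimage in $G$ for each of them. Lifting preserves the outer vertices. Its only effect is that a path may come apart at vertices of the core.

\medskip\noindent\textbf{Case 1:} \emph{$W$ is a clique or a biclique, and $C^*$ has at most one vertex in $W^*$.}
The lift of $C^*$ has at least $16r$ outer vertices. It is an ear, or a cycle with at most one vertex in $W$. If it is a cycle, join it to $W$ by two disjoint paths, one of them trivial if the cycle meets $W$. Connect these paths by the arc with more outer vertices. In both cases we obtain one ear with at least $8r$ outer vertices, which is an $r$-system.

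\medskip\noindent\textbf{Case 2:} \emph{$W$ is a clique or a biclique, and $C^*$ has at least two vertices in $W^*$.}
Then $C^*$ consists of core pairs and ears of $G^*$. Define $o$ and $\Delta$ for this set of ears as above, with $\Delta=0$ for a clique. For a biclique, $C^*$ has $\Delta$ more vertices in the first part than in the second, so it misses at least $|\Delta|$ vertices of $W^*$. Hence $o-|\Delta|\ge r$ for both shapes.

We divide the ears into groups. For a clique, each ear is a group, and its \emph{value} is its number of outer vertices. For a biclique, assume by symmetry that $\Delta\ge0$. Match each ear with both ends in the second part to a different ear with both ends in the first part. The groups are the matched pairs and the unmatched ears. The value of a group is its number of outer vertices, decreased by one if the group is an unmatched ear with both ends in the first part.

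For every union of groups, $o-|\Delta|$ is the sum of the values. We can therefore choose at most $r$ groups of total value at least $r$. They contain at most $2r$ ears, which lift to an $r$-system unless they make up all of $C^*$. In that exceptional case, $C^*$ has at most $2r$ vertices in $W^*$, and hence at least $14r$ outer vertices. Deleting the ear with the fewest outer vertices leaves gain at least $7r-2r\ge r$.

\medskip\noindent\textbf{Case 3:} \emph{$W$ is a double clique.}
We first find an ear system of gain at least $r$. If $C^*$ contains a core pair of each part, then its other edges form an ear system with an even and positive number of crossing strands, and with at least $r$ outer vertices. Cutting a strand at a vertex of the core increases the number of crossing strands by $0$ or $2$. So the lift is as required.

Otherwise, $C^*$ contains no core pair of some part, and every vertex of $C^*$ in that part is followed by an outer vertex. The vertices of $C^*$ in that part and the outer vertices of $C^*$ together number at least $16r$. Hence $C^*$ has at least $8r$ outer vertices. Lift $C^*$ and restore the missing connections by core pairs. This gives a cycle $C$ of $G^+$ with the same outer vertices.

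Join $W_2$ to $C$ by two disjoint paths in $G^+$, and connect them by the arc of $C$ with more outer vertices. Close the resulting path by core pairs through all remaining vertices of $W_2$. We obtain a cycle $C'$ that contains $W_2$, a core pair $f$ in $W_2$, and at least $4r$ outer vertices.

Since the core is linked, there are three disjoint paths from $W_1$ to $C'$. Let their ends be $p_1,p_2,p_3$, in this order on the path $C'-f$. Of its subpaths from $p_1$ to $p_2$ and from $p_2$ to $p_3$, choose the one with fewer outer vertices in its interior. Replace it by the two corresponding paths and a core pair of $W_1$. The new cycle contains a core pair of each part and at least $2r$ outer vertices. Its edges that are not core pairs form an ear system of gain at least $r$.

It remains to reduce the number of ears. Suppose that there are at least $r+2$ of them. If some ear is not crossing, delete it. Otherwise, if some strand has at least two ears, delete two consecutive ones. Otherwise every strand is a single crossing ear, so there are at least four strands, and we delete two of them. In each case the number of crossing strands stays even and positive. At least $r$ ears remain, and each has an outer vertex because no edge connects the two parts. So the gain is still at least $r$. We repeat this until at most $r+1\le2r$ ears are left.
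\end{proof}

We now use color coding \cite{AYZ} to shrink the core.

\begin{lemma}\label{lem:core}
Fix an integer $\alpha\ge4$. Let $G$ be $2$-connected and let $W$ be a linked core whose parts have at least $16r$ vertices each. In time $\tau(\alpha)^{4r+o(r)}\cdot\poly$, with oracle queries of length at most $9\alpha r$, one can either find an $r$-system or conclude that $G$ has no cycle of length at least $|W|+r$.
\end{lemma}

\begin{proof}
Let $q=4\alpha r$, and apply Proposition~\ref{prop:hash} to $W$ with $p=4r$. For each listed function, partition every part $W'$ according to the values of the function. Refine this partition arbitrarily until it has exactly $\min\{q,|W'|\}\ge16r$ classes. Ask for a cycle of length at least $|W^*|+r\le2q+r$ in the quotient. If one is found, Lemma~\ref{lem:extract} gives an $r$-system.

Suppose that $G$ has a cycle of length at least $|W|+r$. By Lemma~\ref{lem:extract} with $G^*=G^+$, there is an $r$-system $\Phi$ in $G$. One of the functions is injective on the at most $4r$ vertices of $\Phi$ in $W$. The image of $\Phi$ is an $r$-system of the corresponding quotient. By Lemma~\ref{lem:route}, the query for that quotient succeeds.
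\end{proof}

By Lemmas~\ref{lem:route} and~\ref{lem:core}, a dense linked core with large parts allows us to find a cycle of length at least $|W|+r$ whenever there is one.

\section{Enlarging a cycle}\label{sec:enlarge}

In Sections~\ref{sec:enlarge}--\ref{sec:sep} we fix an instance $(G,B,k)$ of \LDC\ in which $G$ is $2$-connected and $k\ge1$. We write
\[
H=G-B,\qquad h=|V(H)|,\qquad d=\delta(H),\qquad \ell=\min\{2d,h\}+k,
\]
and we assume that $d\ge10^4k$. Vertices of $H$ are called \emph{$H$-vertices}. A \emph{reduction} is an algorithm that runs in polynomial time when oracle queries of length $\Oh(k)$, and applications of Lemma~\ref{lem:core} with $r=\Oh(k)$, are counted as single steps.

The counting in the next lemma follows \cite[Section~10]{FGSS}. The difference is that we take components and blocks in $H$ but connecting paths in the whole graph. For this reason $|B|$ does not enter the estimates.

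\begin{lemma}\label{lem:enlarge}
Let $J$ be $G$, or an induced subgraph of $G$ with possibly one edge added. Let $C$ be a cycle of $J$, and let $U$ be the set of $H$-vertices of $J$ outside $C$. Suppose that
\begin{itemize}
\item every vertex of $U$ has the same neighbors in $J$ as in $G$,
\item $U$ is not independent, and
\item every subset of $U$ of size at least three is joined to $C$ by three disjoint paths in $J$.
\end{itemize}
If $|C|<2d+k$, then in polynomial time one can find a longer cycle of $J$ with at least three $H$-vertices. If $|C|\le d+k$, then this cycle can be chosen to contain a prescribed edge of $C$.
\end{lemma}

\begin{proof}
For $u\in U$, let $N_u$ be the set of neighbors of $u$ in $V(H)\cap V(C)$. We call an arc of $C$ \emph{free} if it does not contain the prescribed edge. If no edge is prescribed, all arcs are free.

\begin{claim}\label{cl:count}
Let $u,v\in U$ be distinct, and let $|N_u|,|N_v|\ge j\ge k+2$. Given a $(u,v)$-path of length $\lambda\ge d-j$ in $G[U]$, we can find the required cycle.
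\end{claim}

\begin{proof}
Let $t=|N_u\cup N_v|$ and $a=|N_u\cap N_v|$, so $t\ge j$ and $t+a\ge2j$. The set $N_u\cup N_v$ divides $C$ into $t$ arcs. Call such an arc \emph{mixed} if one of its ends is in $N_u$ and the other is in $N_v$. Every arc with an end in $N_u\cap N_v$ is mixed. If $a=0$, then membership changes at least twice around $C$. So there are at least $\max\{2,a\}$ mixed arcs.

A free mixed arc of length less than $\lambda+2$ can be replaced using the $(u,v)$-path. In any other free arc of length one we can insert $u$ or $v$. Suppose that neither step is possible. If an edge is prescribed, then
\[
|C|\ge 2(t-1)+\lambda+1\ge d+j-1>d+k .
\]
Otherwise $|C|\ge2t+\max\{2,a\}\lambda$. For $\lambda\ge2$ this gives
\[
|C|\ge4j-2a+\max\{2,a\}\lambda\ge4j+2\lambda-4\ge2d+2j-4\ge2d+2k .
\]
For $\lambda=1$ it gives $|C|\ge2t+a\ge3j\ge3d-3$. Each of these bounds contradicts the assumption on $|C|$.
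\end{proof}

Let $R$ be a component of $G[U]$ with an edge. If $R$ has two vertices of degree one, Claim~\ref{cl:count} applies with $j=d-1$. Otherwise $R$ has an end-block $Y$ on at least three vertices. Let $c$ be the cut-vertex of $R$ in $Y$, or any vertex if $Y=R$. Among the vertices of $Y-c$, let $u$ and $v$ have the largest and the second largest sets $N_u$ and $N_v$, and put $j=|N_v|$. Every vertex of $Y-\{c,u\}$ has at least $d-j$ neighbors in $Y$.

If $j\ge k+2$, then $Y$ has a $(u,v)$-path of length at least $d-j$. This follows from Proposition~\ref{prop:egl}, or directly if $Y$ is a triangle. So Claim~\ref{cl:count} applies.

If $j\le k+1$, then $Y-\{c,u\}$ has minimum degree at least $d-k-3$. Take its subgraph $Y'$ from Proposition~\ref{prop:block}, and join $Y'$ to $C$ by three disjoint paths. Their ends divide $C$ into three arcs. Each of these arcs can be replaced by a path of length at least $d-k-1$ through $Y'$. Since $3(d-k-1)\ge2d+k$ and $2(d-k-1)>d+k$, some free arc is shorter than that.

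In every replacement above, the new path, including its ends, has at least three $H$-vertices.
\end{proof}

\section{Inseparable instances}\label{sec:insep}

The instance is \emph{separable} if, for some set $T$ of two vertices, at least two components of $G-T$ contain $H$-vertices. Otherwise it is \emph{inseparable}. In this section we solve inseparable instances with no assumption on $B$.

A \emph{$p$-pair} consists of disjoint sets $I,S\subseteq V(H)$ such that $|I|\ge d-p$, $|S|\le d+p$, and every vertex of $I$ has at least $d$ neighbors in $S$.

\begin{lemma}\label{lem:structure}
For an inseparable instance, in polynomial time one can find a cycle of length at least $\ell$, find a $2k$-pair, or conclude that $h<\ell$.
\end{lemma}

\begin{proof}
We maintain a cycle $C$ with at least three $H$-vertices, starting with any cycle of $H$. Each step increases $|C|$, or keeps $|C|$ and increases the number of $H$-vertices on $C$. We stop if $|C|\ge\ell$. As the instance is inseparable, any set of at least three $H$-vertices is joined to $C$ by three disjoint paths. Hence Lemma~\ref{lem:enlarge} enlarges $C$ whenever two $H$-vertices outside $C$ are adjacent.

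If $C$ contains $V(H)$, then $h<\ell$. Otherwise take an $H$-vertex $w$ outside $C$. Its neighbors in $H$ lie on $C$ and divide it into at least $d$ arcs. If one of these has length one, we insert $w$. Otherwise, let $I$ be the set of middle vertices of the arcs of length two. Then $|C|\ge3d-|I|$, so $|I|>d-k$. Any vertex $z\in I$ can be exchanged for $w$ without changing $|C|$. We make progress in each of three situations.
\begin{itemize}
\item If some $z\in I$ lies in $B$, the exchange increases the number of $H$-vertices on $C$.
\item If some $z\in I\setminus B$ is adjacent to an $H$-vertex outside $C$, then that vertex is not $w$. After the exchange, Lemma~\ref{lem:enlarge} applies.
\item If $z,z'\in I$ are adjacent, let $x,x'$ be their predecessors on $C$. Replacing $xz$ and $x'z'$ by $xw$, $wx'$ and $zz'$ enlarges $C$.
\end{itemize}
If none of them occurs, then $I\subseteq V(H)$, and all neighbors of $I$ in $H$ lie in $S=(V(C)\cap V(H))\setminus I$. Since $|S|\le|C|-|I|<d+2k$, the sets $I,S$ form a $2k$-pair.
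\end{proof}

If $h<\ell$, we use all of $V(H)$ as a clique core. This core need not be dense, so we need a substitute for Lemma~\ref{lem:route}. The insertion argument below is adapted from \cite[Section~8]{FGSS}.

\begin{lemma}\label{lem:insert}
Let $h<\ell$ and $r=\ell-h$, and let $\Phi$ be an $r$-system for the clique core $V(H)$. In polynomial time one can find a cycle of length at least $\ell$, a $24k$-pair, or a set $T\subseteq V(H)$ of size at most $23k$ such that $H-T$ is disconnected.
\end{lemma}

\begin{proof}
We have $r\le k$ and $h<2d+k$. The system $\Phi$ has at most $2k$ ears, and its set $U$ of $H$-vertices has size at most $4k$. If $H-U$ is not $2$-connected, then $U$, possibly with one more vertex, is the required set $T$. Otherwise, Theorem~\ref{thm:dirac} gives a cycle $C$ in $H-U$ of length at least $\min\{h-|U|,2d-8k\}$. It misses at most $9k$ vertices of $H$.

We insert into $C$, one at a time, the strands of $\Phi$ and the remaining $H$-vertices. We never remove a vertex or an edge of $\Phi$, and all edges of $C$ outside $\Phi$ stay in $H$. If all insertions succeed, the final cycle has length at least $h+r=\ell$.

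Let $Q$ be the next path to be inserted, and let $u,v$ be its ends, with $u=v$ if $Q$ is a single vertex. Orient $C$, and write $x^+$ for the successor of $x$. Let $X_u$ be the set of all $x^+$ such that $x$ is a neighbor of $u$ in $H$ that lies on $C$ and $xx^+$ is not an edge of $\Phi$. Define $X_v$ in the same way. Both are sets of at least $d-9k-2k$ vertices of $H$.

Suppose that some $x^+\in X_u$ is adjacent to some $y^+\in X_v$. Go from $u$ to $x$, backwards along $C$ to $y^+$, then to $x^+$, forwards along $C$ to $y$, and through $v$ along $Q$ to $u$. This inserts $Q$.

Suppose that there is no such edge. If $X_u\cap X_v=\emptyset$, take $T=V(H)\setminus(X_u\cup X_v)$, which has size at most $2d+k-2(d-11k)=23k$. Otherwise, a vertex of $I=X_u\cap X_v$ has no neighbor in $X_u\cup X_v$, so $|X_u\cup X_v|\le h-d\le d+k$. Hence $I$ is an independent set of size at least $2(d-11k)-(d+k)=d-23k$. Then $I$ and $S=V(H)\setminus I$ form a $24k$-pair.
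\end{proof}

\begin{theorem}\label{thm:insep}
There is a reduction that solves every inseparable instance.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:structure}. If it reports that $h<\ell$, apply Lemma~\ref{lem:core} to the clique core $V(H)$ with $r=\ell-h\le k$. This either shows that there is no cycle of length at least $\ell$, or gives an $r$-system, to which we apply Lemma~\ref{lem:insert}. Unless the instance is solved by now, one of two cases holds. In each we find a dense linked core $W$ whose parts have size at least $16r$, where $r=\ell-|W|$ satisfies $1\le r\le385k$. Lemmas~\ref{lem:core} and~\ref{lem:route} then finish the proof.

\medskip\noindent\textbf{Case 1:} \emph{We have a $p$-pair $I,S$ with $p=24k$.}
Every vertex of $I$ has at most $p$ non-neighbors in $S$. We may assume that $|I|=d-p$. Then fewer than $8p$ vertices of $S$ have more than $|I|/8$ non-neighbors in $I$. Let $m=d-8p$. Choose a set $W_1$ of $m$ of the other vertices of $S$, and a set $W_2$ of $m$ vertices of $I$. Since $\max\{p,d/8\}\le m/4$, they form a dense biclique core. We have $2m\le\min\{2d,h\}$, so $1\le r\le16p+k=385k$. Finally, $m=d-192k\ge16r$.

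\medskip\noindent\textbf{Case 2:} \emph{We have $h<\ell$ and a set $T$ of size at most $23k$ such that $H-T$ is disconnected.}
Partition $V(H)\setminus T$ into nonempty sets $W_1,W_2$ with no edge between them. Every vertex has at least $d-23k$ neighbors in its own part, so $d-23k<|W_i|\le d+24k$. Thus every vertex has at most $47k$ non-neighbors in its part, and $W_1,W_2$ form a dense double clique with $1\le r\le24k$. As the instance is inseparable, no two vertices separate $W_1$ from a set containing $W_2$. So the core is linked.
\end{proof}

\section{Separable instances}\label{sec:sep}

In this section the instance is separable. Take two $H$-vertices that are separated by a set of size two. Their closed neighborhoods in $H$ share at most two vertices, so $h\ge2d$ and $\ell=2d+k$.

\subsection{Leaves}

A \emph{leaf} is a connected set $X\subseteq V(G)$ that contains an $H$-vertex and has exactly two neighbors, such that every connected proper subset of $X$ containing an $H$-vertex has at least three neighbors. A \emph{path through $X$} is a path between the two neighbors of $X$ whose interior is a nonempty subset of $X$.

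\begin{lemma}\label{lem:leaf}
There is a reduction that, given a leaf $X$, finds a path through $X$ with $w(X)\ge d-1$ inner vertices such that
\begin{itemize}
\item either $w(X)\ge d+k-1$,
\item or this is a longest path through $X$, and $G[N[X]]$ has no cycle of length at least $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N(X)=\{s,t\}$ and $F=X\cap V(H)$. Every vertex of $F$ has at least $d-2$ neighbors in $F$, so $|F|\ge d-1$. We use the following property.
\begin{enumerate}[label=($\ast$)]
\item If $Y\subseteq F$, $|Y|\ge3$ and $\{s,t\}\subsetneq Z\subseteq N[X]$, then $Y$ and $Z$ are joined by three disjoint paths in $G[N[X]]$.
\end{enumerate}
Indeed, suppose that a set $T$ of at most two vertices separates them. A component of $G[N[X]]-T$ that meets $Y$ avoids $Z$. It is therefore a proper subset of $X$ with all its neighbors in $T$, contrary to the definition of a leaf.

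Start with any path $P$ through $X$, and close it by the edge $st$, which we add if necessary. Suppose that $|P|<d+k$ and $F\not\subseteq V(P)$. If $F\setminus V(P)$ is not independent, then ($\ast$) and Lemma~\ref{lem:enlarge}, with $st$ as the prescribed edge, give a longer path through $X$. Otherwise some vertex outside $P$ has $d$ neighbors on $P$. Two of them are consecutive, and we insert the vertex. We are done if $|P|$ reaches $d+k$. So we may assume that $F\subseteq P^\circ$ and $|F|\le d+k-2$.

Let $G_X$ be obtained from $G[N[X]]$ by adding a clique $W_2$ on $d-1$ new vertices, all adjacent to $s$ and $t$. This graph is $2$-connected. The sets $W_1=F$ and $W_2$ form a double clique $W$. It is dense, because every vertex of $F$ has at most $k$ non-neighbors in $F$. A cycle of $G_X^+$ that contains $W_2$ and three outer vertices meets $X$, and hence contains $s$ and $t$. So the core is linked by ($\ast$).

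A path through $X$ with $j$ inner vertices extends through $W_2$ to a cycle of length $j+d+1$. Conversely, every cycle of $G_X$ that contains $W$ arises in this way. For each $j$ with $|F|\le j\le d+k-1$, apply Lemmas~\ref{lem:core} and~\ref{lem:route} to $G_X$ with $r=j+2-|F|\le k+2$, so that $|W|+r=j+d+1$. We either find a path through $X$ with at least $j$ inner vertices, or learn that $G_X$ has no cycle at all of length at least $j+d+1$. We return the longest path found. If it has fewer than $d+k-1$ inner vertices, then it is a longest path through $X$, and the failure for $j=d+k-1$ excludes cycles of length at least $2d+k$ in $G[N[X]]$.
\end{proof}

\subsection{Heavy vertices}

We now construct a vertex-weighted graph $G'$. Initially $G'=G$, and all vertices are \emph{light} and have weight one. A \emph{side} of the current graph is a connected set $X$ such that
\begin{itemize}
\item $X$ contains an $H$-vertex and has exactly two neighbors,
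\item all vertices of $N[X]$ are light, and
\item some vertex outside $N[X]$ is an $H$-vertex or is not light.
\end{itemize}
While a side exists, we take an inclusion-minimal side $X$ and replace it by a single \emph{heavy} vertex of weight $w(X)$, adjacent to the two neighbors of $X$. All sides can be listed by trying all pairs of neighbors.

Each replacement keeps the graph $2$-connected. The vertices of a side have no heavy neighbors, so they have the same neighbors as in $G$. It follows that a minimal side is a leaf of $G$, and $w(X)$ is defined by Lemma~\ref{lem:leaf}. Every heavy vertex has exactly two neighbors, and both are light.

As the instance is separable, a first side $X$ exists. After it is replaced, another component of $G-N(X)$ that contains an $H$-vertex is a side. So the final graph $G'$ has at least two heavy vertices and no side. The \emph{weight} of a cycle of $G'$ is the total weight of its vertices. Every cycle of $G'$ expands to a cycle of $G$ whose length is that weight.

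\begin{lemma}\label{lem:two}
Suppose that $G[B]$ has no path on $d$ vertices. If $G'$ has a cycle of weight at least $\ell$, then it has such a cycle with at least two heavy vertices.
\end{lemma}

\begin{proof}
Suppose that no cycle with at least two heavy vertices has weight at least $\ell$. Every heavy vertex has weight at least $d-1$, so the following holds.
\begin{enumerate}[label=($\dagger$)]
\item No cycle of $G'$ has three heavy vertices, and a cycle with two heavy vertices has at most $k+1$ light ones.
\end{enumerate}

\begin{claim}\label{cl:component}
Let $D$ be a cycle with two heavy vertices, and let $K$ be a component of $G'-V(D)$ without heavy vertices. Then $V(K)\subseteq B$.
\end{claim}

\begin{proof}
A heavy vertex on $D$ has both neighbors on $D$, so no vertex of $K$ has a heavy neighbor. By ($\dagger$), every $H$-vertex of $K$ is adjacent to at least $d-k-1$ other $H$-vertices of $K$. Suppose that $K$ has an $H$-vertex. Proposition~\ref{prop:block} gives a subgraph $Y$ of $K\cap H$ in which any two vertices are connected by a path of length at least $d-k-1$.

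If a set $T$ of at most two vertices separated $Y$ from $D$, then a component of $G'-T$ meeting $Y$ would lie in $K$ and would be a side. Hence $Y$ is joined to $D$ by three disjoint paths. They end in light vertices. Deleting the two heavy vertices from $D$ leaves two paths, and one of these contains two of the three ends. Replace the part between those two ends by a long path through $Y$. The new cycle has two heavy vertices and more than $k+1$ light ones, contrary to ($\dagger$).
\end{proof}

Let $C$ be a cycle of weight at least $\ell$ with at most one heavy vertex. A \emph{bypass} of $C$ is a pair $(R,M)$ of paths with the same two distinct ends, such that $R^\circ$ avoids $C$ and contains a heavy vertex, and $M$ is an arc of $C$ without heavy vertices. A bypass exists, because some heavy vertex lies outside $C$ and $G'$ is $2$-connected. We call a bypass \emph{shortest} if $|M|$ is minimum. \emph{Taking} it means replacing $M$ by $R$, which increases the number of heavy vertices.

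\begin{claim}\label{cl:bypass}
Let $C$ be a cycle that has exactly one heavy vertex, or has none and length at least $\ell$. Let $D$ be obtained from $C$ by taking a shortest bypass $(R,M)$, defined as above. If $M^\circ\ne\emptyset$, then the component of $G'-V(D)$ containing $M^\circ$ has no heavy vertex.
\end{claim}

\begin{proof}
Let $z$ be a heavy vertex of this component. Then $z$ is not on $C\cup R$, and some path from $z$ to $C\cup R$ ends in a vertex $a\in M^\circ$. By the fan property, there is a path $Q$ through $z$ from $a$ to another vertex $b$ of $C\cup R$, with no inner vertex on $C\cup R$.

If $b$ lies on $M$, then $Q$ and $M[a,b]$ form a shorter bypass. If $b\in R^\circ$, we extend $Q$ along $R$ to an end of $M$ and again obtain a shorter bypass. So $b$ lies on $C$ outside $M$. Then $Q$ and $R$ are disjoint and their ends alternate on $C$. The four ends divide $C$ into four arcs, and each pair of opposite arcs forms a cycle with $Q$ and $R$. These two cycles together cover $C$. One of them therefore has three heavy vertices, or two heavy vertices and at least $\ell/2$ light ones. This contradicts ($\dagger$).
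\end{proof}

Let $D_1$ be obtained from $C$ by taking a shortest bypass $(R_1,M_1)$. Observe that taking a bypass $(R,M)$ with $M^\circ\subseteq B$ does not decrease the weight. Indeed, $M^\circ$ is then the vertex set of a path in $G[B]$, so it has at most $d-1$ vertices, while $R^\circ$ has weight at least $d-1$.

If $D_1$ has two heavy vertices, then $M_1^\circ\subseteq B$ by Claims~\ref{cl:bypass} and~\ref{cl:component}. So $D_1$ has weight at least $\ell$, a contradiction.

Otherwise $D_1$ has exactly one heavy vertex. Let $D_2$ be obtained from $D_1$ by taking a shortest bypass $(R_2,M_2)$. Then $D_2$ has two heavy vertices, and $M_2^\circ\subseteq B$ by the same two claims. We show that also $M_1^\circ\subseteq B$. We may assume that $M_1^\circ\neq\emptyset$. Let $K_1$ be the component of $G'-V(D_1)$ containing $M_1^\circ$. It has no heavy vertex by Claim~\ref{cl:bypass}. The set $R_2^\circ$ is connected, avoids $D_1$ and contains a heavy vertex, so it avoids $K_1$. Hence $K_1$ lies in a component $K$ of $G'-V(D_2)$.

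All neighbors of $K_1$ lie in $V(D_1)\subseteq V(D_2)\cup M_2^\circ$. So either $K=K_1$, or $K$ is the component containing $M_2^\circ$. In both cases $K$ has no heavy vertex by Claim~\ref{cl:bypass}, and Claim~\ref{cl:component} gives $M_1^\circ\subseteq B$. Thus neither bypass decreases the weight, and $D_2$ has weight at least $\ell$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sep}
There is a reduction that solves every separable instance in which $G[B]$ has no path on $d$ vertices.
\end{theorem}

\begin{proof}
Construct $G'$. Suppose first that $w(X)\ge d+k-1$ for some replaced leaf $X$. Take any cycle through its heavy vertex and another heavy vertex. This cycle has at least two light vertices, so its weight is at least $(d+k-1)+(d-1)+2=\ell$, and we are done.

Otherwise, by Lemma~\ref{lem:leaf}, no cycle of $G$ of length at least $\ell$ lies in $G[N[X]]$ for a replaced leaf $X$. Such a cycle therefore either avoids $X$ or contains exactly one path through $X$, which has at most $w(X)$ inner vertices. So $G$ has a cycle of length at least $\ell$ if and only if $G'$ has a cycle of weight at least $\ell$. By Lemma~\ref{lem:two}, it suffices to look for one through two heavy vertices $x$ and $y$.

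We try all pairs $x,y$. Let $w_x,w_y$ be their weights, and replace every other heavy vertex by a path on $k+2$ vertices. By Theorem~\ref{thm:st}, we can search the resulting graph for a cycle through $x$ and $y$ of length at least $\ell-w_x-w_y+2\le k+4$. For a cycle with no further heavy vertex, this is the same as having weight at least $\ell$. A cycle with a further heavy vertex satisfies both conditions.
\end{proof}

\section{Long Dirac Cycle: proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ is solved in polynomial time in \cite[Section~4]{FGSS}, so let $k\ge1$. If $\delta(G-B)<10^4k$, one oracle query of length $\Oh(k)$ suffices. Otherwise we test whether the instance is separable by trying all pairs of vertices. If it is not, we apply Theorem~\ref{thm:insep}. This covers all $3$-connected graphs. If it is, then (a) holds, and we apply Theorem~\ref{thm:sep}.

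The algorithm takes polynomial time, apart from polynomially many oracle queries of length $\Oh(k)$ and polynomially many applications of Lemma~\ref{lem:core} with $r\le385k$. Since $\tau(\alpha)\to1$, a sufficiently large constant $\alpha$ makes the total time at most $2^{\varepsilon k}\cdot\poly$. All queries then have length $\Oh(\alpha k)$. Taking $\alpha=4$ and answering the queries by Proposition~\ref{prop:det} gives deterministic time $2^{\Oh(k)}\cdot\poly$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subexp}]
We may assume that $k$ is large. Let $\alpha=4+\lceil(\log k)^{1/8}\rceil$. In Lemma~\ref{lem:core}, use uniformly random functions into $\{1,\dots,4\alpha r\}$. Such a function is injective on a fixed set of at most $4r$ vertices with probability at least $(1-1/\alpha)^{4r}=2^{-\Oh(k/\alpha)}$. Hence $2^{\Oh(k/\alpha)}\log n$ trials per application suffice.

We answer the queries by Proposition~\ref{prop:subexp}, or by Proposition~\ref{prop:det} if their length is below $64$. Repeating each query $\Oh(k+\log n)$ times makes all answers correct with probability close to one. The queries have length $\Oh(\alpha k)$, so the total time is
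\[
2^{\Oh(k/\alpha+\alpha k\log\log k/(\log k)^{1/4})}\cdot\poly ,
\]
which is the stated bound. For the last assertion, if $|B|\ge\delta(G-B)$, we make a single query of length at most $2|B|+k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

On $2$-connected graphs, the exceptional vertices do not affect the exponent as long as there are fewer than $\delta(G-B)$ of them. On $3$-connected graphs they never do. We end with matching lower bounds and two questions.

\subsection{Tightness of results}

For $k=1$, the following construction is the one in \cite[Section~11.1]{FGSS}. We only enlarge one of its cliques.

\begin{theorem}\label{thm:hard}
For every fixed $k\ge1$, deciding \LDC\ is NP-complete on $2$-connected graphs with $|B|=\delta(G-B)$.
\end{theorem}

\begin{proof}
Membership in NP is clear. Let $J$ be an instance of \textsc{Hamiltonian Path} on $d\ge3$ vertices. Take the disjoint union of $J$, a clique on $d-1$ vertices and a clique on $d+k-2$ vertices. Add two vertices $s,t$ adjacent to all of these, and let $B=V(J)$. The resulting graph $G$ is $2$-connected. We have $\delta(G-B)=d=|B|$ and $n-|B|\ge2d$, so the required length is $2d+k$.

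A Hamiltonian path of $J$, together with $s$, $t$ and the larger clique, gives a cycle of this length. Conversely, deleting $s$ and $t$ from a cycle of length at least $2d+k$ leaves at most two paths, with at least $2d+k-2$ vertices in total. The two cliques together have only $2d+k-3$ vertices, and $J$ has only $d$. So one path lies in $J$ and the other lies in a clique. The first path then has $d$ vertices.
\end{proof}

The dependence on $k$ cannot be better than for \LC, even when $|B|<\delta(G-B)$. Let $uv$ be an edge of a $2$-connected graph $J$, and let $k\ge3$. Add a clique on $N=|V(J)|+2$ new vertices, all adjacent to $u$ and $v$, and let $B=V(J)$. Then $|B|<\delta(G-B)$ and the required length is $N+k$. It is attained exactly when $uv$ lies on a cycle of $J$ of length at least $k$. Together with Theorem~\ref{thm:main}, this shows that \LDC\ with $|B|<\delta(G-B)$ can be solved in time $2^{\varepsilon k}\cdot\poly$ for every $\varepsilon>0$ if and only if \LC\ can.

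\subsection{Open questions}

Our reduction is subexponential rather than polynomial. For this reason the exponent in Corollary~\ref{cor:subexp} is slightly worse than the one in Proposition~\ref{prop:subexp}. The only step that is not polynomial is the hashing in Lemma~\ref{lem:core}.

\begin{problem}
Can the instances in Theorem~\ref{thm:main} be solved in polynomial time with oracle queries of length $\Oh(k)$?
\end{problem}

As in \cite{FGSS}, we measure degrees in $G-B$. One can instead measure the degrees of the non-exceptional vertices in $G$ itself. Deleting $B$ may then lower the guarantee by $2|B|$, so our theorem gives an exponent that depends on $k+|B|$.

\begin{problem}
Let $G$ be $2$-connected, and suppose that all but $b\le d/2$ of its vertices have degree at least $d$. Is finding a cycle of length at least $\min\{2d,n-b\}+k$ fixed-parameter tractable in $k$ alone?
\end{problem}

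\end{document}
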